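\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{{\left\Vert #1 \right\Vert}}
\newcommand{\inp}[1]{{\left\langle #1 \right\rangle}}
\DeclareMathOperator{\Mdim}{dim_M}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title[Boundary singular points in NSE]{A short proof of the Minkowski dimension bound for boundary singular points in the Navier--Stokes equations}
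\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider boundary suitable weak solutions of the three-dimensional incompressible Navier--Stokes equations.
Choe and Yang showed that compact sets of boundary singular points have parabolic Minkowski dimension at most $3/2$.
We derive this bound from Seregin's basic regularity criterion by using the Sobolev inequality at a single scale.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This paper concerns the size of the set where a solution of the Navier--Stokes equations
\begin{equation}
\label{E11}
\begin{split}
\partial_t \bv + (\bv \cdot \nabla) \bv - \Delta \bv + \nabla \pi &= 0 \\
\divv \bv &= 0
\end{split}
\end{equation}
can be singular on a flat no-slip boundary in $\bR^3$.
The unknowns are the velocity $\bv$ and the pressure $\pi$.

Partial regularity theory for \eqref{E11} began with Scheffer \cite{Sch}.
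Caffarelli, Kohn, and Nirenberg \cite{CKN} proved that the interior singular set of a suitable weak solution is null for the one dimensional parabolic Hausdorff measure.
The Minkowski dimension is harder to control, since all the covering cylinders must have the same radius.
In the interior, the classical bound $5/3$ has been lowered many times, for instance to $95/63$ by Koh and Yang \cite{KY}, to $360/277$ by Wang and Wu \cite{WW}, to $7/6$ by Wang and Yang \cite{WY}, and to $15/13$ in a recent preprint of Lu, Chi, and Ren \cite{LCR}.

The basic regularity criteria at a flat boundary are due to Seregin \cite{Se1}, and Seregin and Shilkin \cite{SS} survey the theory.
Building on it, Choe and Yang \cite{CY} obtained the following theorem, whose terms are defined in Sections \ref{S2} and \ref{S3}.

\begin{thm}
\label{T}
Let $(\bv,\pi)$ be a boundary suitable weak solution in $Q^+$, and let $K$ be a compact set of its boundary singular points.
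Then $\Mdim(K) \le 3/2$.
\end{thm}

The proof in \cite{CY} first estimates the local energy at a radius $\rho$.
It then splits the pressure to obtain a decay estimate, and passes through the radii $\rho^{7/6}$ and $\rho^{4/3}$ to reach a cylinder where Seregin's criterion applies.
Wang and Yang \cite{WY} later proved a stronger one-scale criterion by iterating the local energy inequality (see also Dong and Wang \cite{DW}).
They noted that it gives the bound $5/4$, and they reached $10/9$ by combining it with a pressure decay estimate.

Our aim is a simple proof of Theorem \ref{T}, and we do not recover these smaller exponents.
Put
\[
h = |\bv||\nabla \bv| + |\nabla \pi|.
\]
The embedding $W^{1,1} \subset L^{3/2}$, applied to $|\bv|^2$ and to $\pi$, bounds the quantity in Seregin's criterion on a cylinder of radius $r$ by a multiple of
\[
r^{-3/2} \int \left(\int h^{9/8} dx\right)^{4/3} dt,
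\]
taken over the same cylinder.
This integral is finite near $K$, and it is superadditive over disjoint cylinders because $4/3 \ge 1$.
So the criterion can fail on only $O(r^{-3/2})$ disjoint cylinders.
There is no need for a further local energy estimate, a splitting of the pressure, a second radius, or an improved criterion.

We close the introduction with some remarks on sources.
Besides the Sobolev inequality, we quote two results: Seregin's criterion, and the fact from the linear theory that $\nabla\pi$ is integrable up to the boundary.
Both are also needed in \cite{CY}, and in \cite{Se1} and \cite{WY} the second is part of the definition of a solution.
Our inequalities are standard.
The exponents $(9/8,3/2)$ are those of \cite{Se1}, and our estimates of the pressure oscillation and of the convective term also occur in \cite{CY}.
The use of the Sobolev inequality on $|\bv|^2$ goes back to \cite{CKN}, and $\nabla\pi$ was used to count singular points in \cite{WW}.
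Mixed norms were summed over disjoint cylinders by Robinson and Sadowski \cite{RS} and by Wang and Wu \cite{WW2}, for interior points under integrability assumptions on $\bv$.
What we add is the observation that this summation, applied to $h$, already proves Theorem \ref{T}.

\section{The Minkowski Dimension}
\label{S2}

This section fixes the geometric notation.
Let $B(x,r)$ be the open ball in $\bR^3$ with center $x$ and radius $r$.
For $z=(x,t)$ we write
\[
Q(z,r) = B(x,r) \times (t-r^2,t), \qquad P(z,r) = B(x,r) \times (t-r^2,t+r^2).
\]
The sets $P(z,r)$ are the open balls of the metric $d((x,t),(y,s)) = \max\{|x-y|,|t-s|^{1/2}\}$.

\begin{defn}[The parabolic Minkowski dimension]
For a bounded set $K \subset \bR^3 \times \bR$, let $N(K,r)$ be the least number of cylinders $Q(z,r)$ whose union contains $K$.
We put
\[
\Mdim(K) = \limsup_{r\to0} \frac{\log N(K,r)}{-\log r}.
\]
\end{defn}

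Let $z_1,\dots,z_m$ be a maximal family of points of $K$ with mutual distances at least $2r$.
Then the balls $P(z_j,r)$ are disjoint and the balls $P(z_j,2r)$ cover $K$.
Since $P(z_j,2r) \subset Q((x_j,t_j+4r^2),3r)$, we have
\begin{equation}
\label{E21}
N(K,3r) \le m.
\end{equation}

\section{Preliminaries}
\label{S3}

Here we define the solutions and their singular points, and state the two quoted results.
A superscript $+$ denotes intersection with $\set{x_3>0}$.
We put
\[
B = B(0,1), \qquad Q^+ = B^+ \times (-1,0), \qquad \Gamma = \set{x \in B : x_3=0} \times (-1,0].
\]

\begin{nota}
We write $X \lesssim Y$ if $X \le CY$ with an absolute constant $C$, and $\inp{f}_D$ for the mean of $f$ over $D \subset \bR^3$.
For a space-time set $E$ with indicator function $\chi_E$,
\[
\norm{f}_{\cL^{p,q}(E)} = \left(\int_{\bR} \left(\int_{\bR^3} \chi_E |f|^p dx\right)^{q/p} dt\right)^{1/q},
\]
with the usual change if $q=\infty$.
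\end{nota}

We use the same class of solutions as \cite{CY} and \cite{SS}.

\begin{defn}[Boundary suitable weak solutions]
\label{D2}
We call $(\bv,\pi)$ a boundary suitable weak solution in $Q^+$ if it has the following properties.
\begin{enumerate}
\item
$\bv \in \cL^{2,\infty}(Q^+)$, $\nabla\bv \in L^2(Q^+)$, and $\pi \in L^{3/2}(Q^+)$.
\item
The trace of $\bv$ on $\set{x_3=0}$ is zero.
\item
The equations \eqref{E11} hold in $Q^+$ as distributions.
\item
For every smooth $\phi \ge 0$ that vanishes near the parabolic boundary of $B \times (-1,0)$, and for almost every $t \in (-1,0)$,
\begin{align*}
&\int_{B^+} |\bv(x,t)|^2 \phi(x,t) dx + 2 \int_{-1}^t \int_{B^+} |\nabla \bv|^2 \phi \,dxds \\
&\le \int_{-1}^t \int_{B^+} |\bv|^2 (\partial_s \phi + \Delta \phi) + (|\bv|^2 + 2\pi) \bv \cdot \nabla \phi \,dxds.
\end{align*}
\end{enumerate}
\end{defn}

From now on $(\bv,\pi)$ denotes such a solution.

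\begin{defn}[Boundary singular points]
A point $z \in \Gamma$ is regular if $\bv$ has a H\"older continuous representative on the closure of $P(z,r) \cap Q^+$ for some $r>0$.
The other points of $\Gamma$ form the boundary singular set $\cS$.
\end{defn}

If one asks only for continuity or boundedness, or only looks backward in time, the singular set can only shrink.
Our proof therefore covers those conventions too.
To obtain two-sided neighborhoods from backward cylinders, we move their centers slightly forward in time.
For $z=(x,t) \in \Gamma$ put $z^r = (x,\min\{t+r^2/8,0\})$.
Then
\begin{equation}
\label{E31}
P(z,r/3) \cap Q^+ \subset Q^+(z^r,r/2), \qquad Q^+(z^r,r) \subset P(z,r).
\end{equation}
Moreover, $Q^+(z^r,r) \subset Q^+$ as soon as $|x|+r \le 1$ and $t-r^2 \ge -1$.

The first quoted result is the basic criterion of Seregin \cite{Se1}.
A proof for the class in Definition \ref{D2} is given in \cite[Section 3]{SS}.

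\begin{lem}
\label{L1}
There is an absolute constant $\varepsilon>0$ with the following property.
If $z=(x,t) \in \Gamma$, $Q^+(z,r) \subset Q^+$, and
\[
r^{-2} \int_{Q^+(z,r)} |\bv|^3 + |\pi-\inp{\pi}_{B^+(x,r)}|^{3/2} dyds < \varepsilon,
\]
then $\bv$ is H\"older continuous on the closure of $Q^+(z,r/2)$.
\end{lem}

The criterion is usually stated on the unit cylinder and without the mean.
The form above follows by scaling, since subtracting an $L^{3/2}$ function of time from $\pi$ preserves Definition \ref{D2}.
Indeed, $\int_{B^+} \bv \cdot \nabla\phi \,dx = 0$ for the test functions there.

The second quoted result is a qualitative statement about the linear Stokes system.
It is due to Seregin \cite{Se2}, and we take it from \cite[Theorem 2.5]{SS}.

\begin{lem}
\label{L2}
Let $1<p,q<\infty$, and let $\bu$, $\nabla\bu$, $\sigma$, and $\bff$ belong to $\cL^{p,q}(Q^+)$.
Suppose that
\[
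\partial_t \bu - \Delta \bu + \nabla \sigma = \bff, \qquad \divv \bu = 0
\]
in $Q^+$ as distributions, and that $\bu$ has zero trace on $\set{x_3=0}$.
Then $\nabla\sigma \in \cL^{p,q}(Q^+(0,1/2))$.
\end{lem}

\section{Auxiliary lemmas}
\label{S4}

We need two facts about $h = |\bv||\nabla \bv| + |\nabla \pi|$.
The first is that it has a finite mixed norm near the boundary.

\begin{lem}
\label{L3}
Every compact set $K \subset \Gamma$ has an open neighborhood $U \subset \bR^3 \times \bR$ such that $h \in \cL^{9/8,3/2}(U \cap Q^+)$.
\end{lem}

\begin{proof}
Since $\frac89 = \frac13+\frac1{18}+\frac12$ and $\bv$ vanishes on $\set{x_3=0}$, the H\"older and Sobolev inequalities on $B^+$ give, at almost every time,
\[
\big\Vert |\bv||\nabla\bv| \big\Vert_{9/8}^{3/2}
\le \left(\norm{\bv}_2^{2/3} \norm{\bv}_6^{1/3} \norm{\nabla\bv}_2\right)^{3/2}
\lesssim \norm{\bv}_2 \norm{\nabla\bv}_2^2.
\]
The right side is integrable in time, so $|\bv||\nabla\bv| \in \cL^{9/8,3/2}(Q^+)$.
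This space contains $L^{3/2}(Q^+)$, and hence also $\bv$, $\nabla\bv$, and $\pi$.

Given $z \in K$, choose $R>0$ with $Q^+(z^R,R) \subset Q^+$.
We apply Lemma \ref{L2}, rescaled to this cylinder, with $\bff = -(\bv\cdot\nabla)\bv$.
By \eqref{E31} it gives $\nabla\pi \in \cL^{9/8,3/2}(P(z,R/3) \cap Q^+)$.
Finitely many of the sets $P(z,R/3)$ cover $K$, and we let $U$ be their union.
\end{proof}

The second fact is that $h$ controls both terms in Lemma \ref{L1}.

\begin{lem}
\label{L4}
Let $z=(x,t) \in \Gamma$, $Q^+(z,r) \subset Q^+$, and $h \in \cL^{9/8,3/2}(Q^+(z,r))$.
Then
\[
\int_{Q^+(z,r)} |\bv|^3 + |\pi-\inp{\pi}_{B^+(x,r)}|^{3/2} dyds
\le C_0 \, r^{1/2} \norm{h}_{\cL^{9/8,3/2}(Q^+(z,r))}^{3/2}
\]
with an absolute constant $C_0$.
\end{lem}

\begin{proof}
Put $D = B^+(x,r)$.
For $f \in W^{1,1}(D)$ we have the Sobolev--Poincar\'e inequality
\[
\norm{f-\inp{f}_D}_{L^{3/2}(D)} \lesssim \norm{\nabla f}_{L^1(D)},
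\]
and the mean may be omitted if $f$ vanishes on the flat part of $\partial D$.
Both versions are scale invariant.
At almost every time we apply the first to $\pi$ and the second to $|\bv|^2$.
Together with the H\"older inequality, they give
\[
\int_D |\bv|^3 + |\pi-\inp{\pi}_D|^{3/2} dy
\lesssim \left(\int_D h \,dy\right)^{3/2}
\le |D|^{1/6} \left(\int_D h^{9/8} dy\right)^{4/3}.
\]
Since $|D|^{1/6} \lesssim r^{1/2}$, integration over $(t-r^2,t)$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T}}
\label{S5}

We first restate Seregin's criterion in terms of $h$, and then count the cylinders on which it fails.
Put $\cE = \varepsilon/C_0$.

\begin{prop}
\label{P}
A point $z \in \Gamma$ is regular if, for some $r>0$ with $Q^+(z^r,r) \subset Q^+$,
\[
\norm{h}_{\cL^{9/8,3/2}(Q^+(z^r,r))}^{3/2} < \cE r^{3/2}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{L4}, the hypothesis of Lemma \ref{L1} holds on $Q^+(z^r,r)$.
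So $\bv$ is H\"older continuous on the closure of $Q^+(z^r,r/2)$, and $z$ is regular by \eqref{E31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Let $K \subset \cS$ be compact, and take $U$ from Lemma \ref{L3}.
By compactness and \eqref{E31}, for all small $r$ we have $Q^+(z^r,r) \subset U \cap Q^+$ for every $z \in K$.
Fix such an $r$, and choose $z_1,\dots,z_m \in K$ as in Section \ref{S2}.
The cylinders $Q_j = Q^+(z_j^r,r) \subset P(z_j,r)$ are disjoint, and the inequality in Proposition \ref{P} fails on each of them.
Since $\sum a_j^{4/3} \le (\sum a_j)^{4/3}$ for $a_j \ge 0$, we obtain
\begin{align*}
m \cE r^{3/2}
&\le \int_{\bR} \sum_{j=1}^m \left(\int_{\bR^3} \chi_{Q_j} h^{9/8} dx\right)^{4/3} dt \\
&\le \int_{\bR} \left(\int_{\bR^3} \chi_{U \cap Q^+} h^{9/8} dx\right)^{4/3} dt =: M.
\end{align*}
The number $M$ does not depend on $r$, and it is finite by Lemma \ref{L3}.
Now \eqref{E21} gives $N(K,3r) \le M \cE^{-1} r^{-3/2}$ for all small $r$.
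Therefore $\Mdim(K) \le 3/2$.
\end{proof}

\begin{rem}
The counting arguments in \cite{CY}, and in \cite{WY} for the bound $10/9$, also use the integrability of $|\pi-\inp{\pi}|^{5/3}$.
This is not among the conditions of Definition \ref{D2}, and the proof above does not need it.
\end{rem}

\end{document}
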